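\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\vac}{{\bf 1}}
\newcommand{\wt}{{\rm wt}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Integrability of Vertex Operator Algebras\\[2mm] without $C_2$-Cofiniteness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $V$ be a vertex operator algebra, and $U$ the subalgebra generated by a simple Lie algebra of currents $\g\subseteq V_1$. Dong and Mason proved that $V$ is an integrable $\hat\g$-module if it is simple, $C_2$-cofinite and of strong CFT-type. We replace these hypotheses by a condition that is necessary and sufficient for every $V$: the image of $U$ in each of a one-parameter family of Zhu algebras is finite-dimensional. Under a growth condition the ordinary Zhu algebra suffices. Integrability is then decided by the radius of convergence of the characters of its traces, and the critical radius is $\pi$. No finite generation is assumed.
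2020MSC: 17B69
\end{abstract}

\section{Introduction}

The weight one states of a vertex operator algebra often generate an affine Kac-Moody algebra, and a great deal of structure follows once this algebra is known to act integrably. The subject of this paper is the exact amount of finiteness that integrability requires.

Let $V=\bigoplus_n V_n$ be a vertex operator algebra, $\g\subseteq V_1$ a simple Lie algebra of currents of level $k$, and $U$ the subalgebra that $\g$ generates. Dong and Mason \cite[Theorem 3.1]{DM} showed that if $V$ is simple, self-dual, of CFT-type and $C_2$-cofinite, then $k$ is a positive integer, $U\cong L(k,0)$, and $V$ is an integrable $\hat\g$-module. Their proof counts weights in the spanning set of \cite{GN}. The hypotheses are far from necessary, as one sees by tensoring $L(k,0)$ with an arbitrary vertex operator algebra.

Let $h\in\g$ be the coroot of the highest root. For real $t$, write $A_t(V)$ for Zhu's algebra formed with the grading $L(0)-th_0$, so that $A_0(V)=A(V)$ is the usual one. Our main result (Theorem \ref{main}) has two parts. The first holds for every $V$:
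\begin{equation}\label{first}
\parbox{0.82\textwidth}{\emph{$V$ is integrable if and only if $U$ has finite-dimensional image in $A_t(V)$ for all $0\le t\le\frac12$.}}
\end{equation}
Since $\dim A_t(V)\le\dim V/C_2(V)$, this contains the theorem of Dong and Mason.

The second part concerns \emph{tame} vertex operator algebras (Definition \ref{tame}). Tameness bounds the dimensions of the weight spaces and the eigenvalues of zero modes, and says nothing about generators. For example, it holds if the eigenvalues on $V_n$ grow polynomially and $\log\dim V_n=o(n/\log n)$.
\begin{equation}\label{second}
\parbox{0.82\textwidth}{\emph{A tame $V$ is integrable if and only if $U$ has finite-dimensional image in $A(V)$. This happens if and only if, for every trace $\varphi$ on $A(V)$, the series $\varphi(e^{z[h]})$ has radius of convergence greater than $\pi$.}}
\end{equation}
The constant $\pi$ is best possible. One consequence is a dichotomy: a tame $V$ is either integrable, or has uncountably many irreducible admissible modules with infinite-dimensional top level. In particular, tame rational vertex operator algebras are integrable.

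The earlier extensions of \cite{DM} known to us all use a finite set of strong generators. Yamskulna \cite{Y} treats $C_2$-cofinite $\mathbb N$-graded algebras that are not of CFT-type. Adamovi\'c, Dai and Sun \cite[Section 7]{ADS} adapt the counting argument to the case in which the generators of nonzero charge are nilpotent in $V/C_2(V)$. The closest work is that of Dong, Gao, Ren and Zhu \cite{DGRZ}. For simple, finitely strongly generated $V$ of CFT-type, they prove that $\dim A(V)<\infty$ implies $C_2$-cofiniteness. More generally, they show that $V/C_2(V)$ and ${\rm gr}\,A(V)$ have the same reduction whenever $[\omega]$ is algebraic in $A(V)$. Combined with the counting argument, this gives the first sentence of (\ref{second}) for such $V$. They also use Zhu's recursion as $q\to1$, with exponentially small errors, and our Lemma \ref{approx} is of the same kind. The additional idea in the proof of (\ref{second}) is one of positivity: failure of integrability forces an exponential tail on the distribution of $h_0$, and this tail survives in the limit $q\to1$.

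We do not know whether tameness can be dropped from (\ref{second}). In particular, we do not prove that every rational vertex operator algebra is integrable.

Section 2 contains background. In Section 3 we state the main Theorem and prove (\ref{first}), and in Section 4 we prove (\ref{second}). Section 5 shows that finitely strongly generated algebras of CFT-type are tame, and collects consequences and examples.

\section{Background}

Throughout, $V=\bigoplus_{n\in\Z}V_n$ is a vertex operator algebra, with $\dim V_n<\infty$ and $V_n=0$ for $n\ll0$. It is of \emph{CFT-type} if $V_n=0$ for $n<0$ and $V_0=\C\vac$. We write $Y(a,z)=\sum a_nz^{-n-1}$, and extend $o(a)=a_{\wt a-1}$ linearly to $V$. We use the Jacobi identity in the form
\begin{equation}\label{jacobi}
\sum_{j\ge0}\binom sj(a_{l+j}b)_{r+s-j}
=\sum_{i\ge0}(-1)^i\binom li\left(a_{l+s-i}b_{r+i}-(-1)^lb_{l+r-i}a_{s+i}\right)
\end{equation}
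for $l,r,s\in\Z$.

\medskip
Let $\g$ be a finite-dimensional simple Lie algebra, with invariant form normalized so that the highest root $\theta$ satisfies $(\theta,\theta)=2$. We call $\g\subseteq V_1$ a \emph{Lie algebra of currents} of level $k$ if, for $u,v\in\g$ and $n\ge1$,
\begin{equation}\label{currents}
u_0v=[u,v],\qquad u_1v=k(u,v)\vac,\qquad u_{n+1}v=0,\qquad L(n)u=0 .
\end{equation}
The operators $u_n$ then make $V$ a $\hat\g$-module of level $k$.

If $V$ is of CFT-type, every simple Lie subalgebra of $V_1$ satisfies (\ref{currents}) for some $k$. Only $L(1)\g=0$ needs comment. Skew-symmetry gives $u_0\omega=-\frac12L(-1)^2L(1)u=0$. Hence $L(1)[u,v]=u_0L(1)v=0$, and $\g=[\g,\g]$.

Let $e,h,f\in\g$ be the $sl_2$-triple attached to $\theta$, with $[h,e]=2e$. Each $V_n$ is a finite-dimensional $\g$-module, so $V=\bigoplus_{n,m\in\Z}V_{n,m}$, where $h_0$ acts on $V_{n,m}\subseteq V_n$ as $m$. We call $m$ the \emph{charge}. Let $U$ be the vertex subalgebra generated by $\g$. The following is standard.

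\begin{lem}\label{std}
$V$ is an integrable $\hat\g$-module if and only if $e_{-1}^l\vac=0$ for some $l$. In this case $k$ is a positive integer, $U\cong L(k,0)$ is $C_2$-cofinite, and every weak $V$-module is a direct sum of integrable highest weight $\hat\g$-modules.
\end{lem}

\pf Necessity is clear. If $e_{-1}^l\vac=0$ then $U$ is an integrable highest weight module. So $k$ is a nonnegative integer and $U\cong L(k,0)$ by \cite[Chapter 10]{K}. We have $k\ne0$ because $U\neq\C\vac$. For positive integers $k$, the algebra $L(k,0)$ is $C_2$-cofinite, and its weak modules are direct sums of integrable highest weight modules \cite{DLM1,DLM3}. \qed

Next we define the spaces $A_t(V)$. For $t\in\R$ and $a\in V_{n,m}$ put $\deg_ta=n-tm$. The operator $a_j$ changes $\deg_t$ by $\deg_ta-j-1$. With $d=\deg_ta$, set
\begin{equation}\label{circ}
a\circ_tb=\sum_{j\ge0}\binom sj a_{l+j}b,\qquad s=\lfloor d\rfloor,\qquad
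l=\begin{cases}-2&\mbox{if }d\in\Z,\\-1&\mbox{if }d\notin\Z.\end{cases}
\end{equation}
Let $O_t(V)$ be the span of these vectors, and $A_t(V)=V/O_t(V)$. This is Zhu's construction for the conformal vector $\omega+tL(-1)h$ (cf. \cite{DLM4,LM}). For $t\ne0$ we use $A_t(V)$ only as a vector space.

Either $a\circ_tb$ or $(L(-1)a)\circ_tb$ equals $a_{-2}b$ plus terms of lower weight. Induction on the weight therefore gives, for any subalgebra $W\subseteq V$ stable under $L(0)$ and $h_0$,
\begin{equation}\label{c2}
\dim\big(\mbox{image of $W$ in $A_t(V)$}\big)\le\dim W/C_2(W).
\end{equation}

For $t=0$ we drop the subscript. Then $A(V)$ is an associative algebra under Zhu's product $*$. Its simple modules are the top levels of the irreducible admissible $V$-modules \cite{Z,DLM2}. Write $[a]$ for the class of $a$. A \emph{trace} on $A(V)$ is a linear functional that vanishes on commutators.

\medskip
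We also need the following results of \cite[Section 4]{Z}, in the normalization of \cite{DLM3}. They require no finiteness hypothesis. The operators $Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum a[n]z^{-n-1}$ define a second vertex operator algebra structure on $V$. Its grading operator is $L[0]=L(0)+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L(n)$. Put $q=e^{2\pi i\tau}$ and
$$E_{2r}(\tau)=c_r+\frac2{(2r-1)!}\sum_{n\ge1}\sigma_{2r-1}(n)q^n,\qquad c_r=-\frac{B_{2r}}{(2r)!},\qquad c_1=-\frac1{12}.$$
These Eisenstein series satisfy
\begin{equation}\label{modular}
E_{2r}(-1/\tau)=\tau^{2r}E_{2r}(\tau)-\delta_{r,1}\frac{\tau}{2\pi i}.
\end{equation}
The products $a\circ b$ and $a*b$ are the residues of $Y[a,z]b$ against $e^z/(e^z-1)^2$ and $e^z/(e^z-1)$ respectively. Thus
\begin{align}
a\circ b&=a[-2]b+\sum_{r\ge1}(2r-1)c_r\,a[2r-2]b,\label{circsq}\\
a*b&=a[-1]b+\tfrac12a[0]b-\sum_{r\ge1}c_r\,a[2r-1]b.\label{starsq}
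\end{align}
Moreover $a*b-b*a\equiv a[0]b$ modulo $O(V)$. So the traces on $A(V)$ are the linear functionals on $V$ that vanish on
$$N=O(V)+{\rm span}\{a[0]b\mid a,b\in V\}.$$
For an ordinary module $M$, the formal series $T(v)=\tr_M\,o(v)q^{L(0)}$ satisfy
\begin{align}
T(a[0]b)&=0,\label{z0}\\
T(a[-1]b)&=\tr_M\,o(a)o(b)q^{L(0)}+\sum_{r\ge1}E_{2r}(\tau)T(a[2r-1]b),\label{z1}\\
T(a[-2]b)&=-\sum_{r\ge2}(2r-1)E_{2r}(\tau)T(a[2r-2]b).\label{z2}
\end{align}

Finally, here is the growth condition.

\begin{de}\label{tame}
For homogeneous $v\in V$ and $n\ge2$, let $\rho_n(v)$ be $n$ plus the spectral radius of $o(v)$ on $V_n$. Put $d_n=1+\dim V_n$. We call $V$ \emph{tame} if, for every homogeneous $v$,
$$\log\rho_n(v)\cdot\log\big(\rho_n(v)\,d_n\big)=o(n)\qquad(n\to\infty).$$
\end{de}

This holds if $\rho_n(v)$ is polynomially bounded and $\log d_n=o(n/\log n)$. It also holds if $\log\rho_n(v)=o(\sqrt n)$ and $\log d_n=O(\sqrt n)$. Tameness passes to graded subalgebras and to quotients.

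\section{The main Theorem}

\begin{thm}\label{main}
Let $V$ be a vertex operator algebra, $\g\subseteq V_1$ a simple Lie algebra of currents of level $k$, and $U$ the subalgebra generated by $\g$. The following are equivalent:
\begin{enumerate}
\item[(a)] $k$ is a positive integer, $U\cong L(k,0)$, and $V$ is an integrable $\hat\g$-module;
\item[(b)] $U$ has finite-dimensional image in $A_t(V)$ for every $t\in[0,\frac12]$.
\end{enumerate}
If $V$ is tame, they are also equivalent to each of the following:
\begin{enumerate}
\item[(c)] $U$ has finite-dimensional image in $A(V)$;
\item[(d)] for every trace $\varphi$ on $A(V)$, the series $\sum_{j\ge0}\varphi([h]^j)z^j/j!$ has radius of convergence greater than $\pi$.
\end{enumerate}
\end{thm}

Three implications are immediate. Lemma \ref{std} and (\ref{c2}) give (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is the case $t=0$. If (c) holds then $[h]$ is algebraic, so the numbers $\varphi([h]^j)$ obey a linear recurrence and the series in (d) is entire. We prove (b)$\Rightarrow$(a) here, and (d)$\Rightarrow$(a) in Section 4.

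The point of the next Lemma is that a relation in $A_t(V)$ involves only finitely many fields. It therefore remains useful when $t$ is perturbed.

\begin{lem}\label{step}
Suppose that $\sum_jp_jh_{-1}^j\vac\in O_t(V)$, and let $p(x)=\sum_jp_jx^j$. There are $\delta>0$ and $C\ge1$ with the following property. If $V_{n,m}\ne0$ and $p(m)\ne0$, then there is $(n',m')$ with $V_{n',m'}\ne0$ and
$$|m'-m|\le C,\qquad n'-tm'\le n-tm-\delta .$$
\end{lem}

\pf Write $u=\sum_jp_jh_{-1}^j\vac$ as a finite sum of vectors $a\circ_tb$. Since $u$ has charge zero, we may assume that in each summand $a$ and $b$ are homogeneous for weight and charge, with opposite charges.

Fix one summand, and let $d,s,l$ be as in (\ref{circ}). For $r=\wt a+\wt b-l-s-2$, the left side of (\ref{jacobi}) is $o(a\circ_tb)$. This operator preserves weight and charge. On the right side, $a_{s+i}$ lowers $\deg_t$ by at least $s+1-d>0$. The operator $a_{l+s-i}$ raises $\deg_t$ by at least $d-s-l-1>0$, so its partner $b_{r+i}$ lowers $\deg_t$ by the same amount.

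Let $\delta$ be the least of $1$ and these finitely many positive numbers. Let $C\ge1$ bound the absolute values of the charges of all the $a$ and $b$. Call a mode of $h$, or of one of the $a$ or $b$, \emph{lowering} if it lowers $\deg_t$ by at least $\delta$.

Suppose that $0\ne x\in V_{n,m}$ is annihilated by all lowering modes. By what we have shown, $o(u)x=0$. On the other hand $h_ix=0$ for $i\ge1$. Normal ordering then gives $o(h_{-1}^j\vac)x=m^jx$, so that $p(m)=0$. Hence if $p(m)\ne0$, some lowering mode sends $x$ to a nonzero vector, whose weight and charge are the required $n',m'$. \qed

\noindent{\bf Proof of (b)$\Rightarrow$(a): }
The set of $t\ge0$ for which $\deg_t$ is bounded below on $V$ is an interval containing $0$. Let $t_0$ be its supremum. We have $\deg_t(e_{-1}^l\vac)=l(1-2t)$. So if $t_0>\frac12$, then $e_{-1}^l\vac=0$ for large $l$, and (a) follows from Lemma \ref{std}.

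Suppose instead that $t_0\le\frac12$. By (b), the vectors $h_{-1}^j\vac$ are linearly dependent modulo $O_{t_0}(V)$. Thus Lemma \ref{step} applies at $t_0$ with some $p\ne0$. Put $\gamma=\delta/2C$. Whenever $|t-t_0|\le\gamma$, the step $(n,m)\mapsto(n',m')$ lowers $n-tm$ by at least $\delta/2$.

Choose $t\in[t_0-\gamma,t_0]$ for which $\deg_t$ is bounded below. Start at any $(n,m)$ with $V_{n,m}\ne0$, and repeat the step as long as possible. By the choice of $t$ the process stops, necessarily at a pair $(n'',m'')$ with $V_{n'',m''}\ne0$ and $p(m'')=0$.

Now take $t'=t_0+\gamma$. Every step also lowers $n-t'm$, so $n-t'm\ge n''-t'm''$. The right side is bounded below, because $n''$ is bounded below and $m''$ lies in a finite set. Hence $\deg_{t'}$ is bounded below on $V$, contrary to the definition of $t_0$. \qed

\section{Traces on Zhu's algebra}

In this Section $V$ is tame and \emph{not} integrable. We show that (d) fails.

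\begin{lem}\label{inj}
There is a quotient module $M$ of $V$ in which $\vac$ is nonzero and on which $e_{-1}$ is injective.
\end{lem}

\pf Let $I$ be the graded subspace of vectors annihilated by a power of $e_{-1}$. For homogeneous $a$,
$$[e_{-1},Y(a,z)]=\sum_{j\ge0}(-1)^jz^{-j-1}Y(e_ja,z).$$
The operators $e_j$ with $j\ge0$ raise the charge by $2$ and do not raise the weight. Only finitely many charges occur in weights at most $\wt a$, so a power of ${\rm ad}\,e_{-1}$ annihilates $Y(a,z)$. It follows that $I$ is a $V$-submodule. By Lemma \ref{std}, $\vac\notin I$. Take $M=V/I$. \qed

Let $0<\beta\le1$, and put $\tau=i\beta/2\pi$, so that $q=e^{-\beta}$. Tameness gives $\log(\rho_n(v)d_n)=o(n)$. Hence all series below converge absolutely. We have
$$Z(\beta)=\sum_n\dim M_n\,q^n\ge1.$$
Give the pair $(n,m)$ the probability $\dim M_{n,m}\,q^n/Z(\beta)$. Let $\mu_j(\beta)$ be the $j$th moment of the real random variable $X=\beta m/2\pi$.

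\begin{lem}\label{tail}
For $j\ge1$ we have $\mu_{2j}(\beta)\ge e^{-\beta}(2j)!/\pi^{2j}$.
\end{lem}

\pf Each $M_n$ is a finite-dimensional $sl_2$-module, so the law of $m$ is symmetric. In particular ${\rm Prob}(m\ge0)\ge\frac12$. The operator $e_{-1}^l$ embeds $M_{n,m}$ in $M_{n+l,m+2l}$, whence ${\rm Prob}(m\ge2l)\ge\frac12q^l$.

For $y>0$ take $l=\lceil\pi y/\beta\rceil$. By symmetry we obtain ${\rm Prob}(|X|\ge y)\ge e^{-\pi y-\beta}$. Now integrate against $2jy^{2j-1}dy$. \qed

Define a linear functional on $V$ by
$$\varphi_\beta(v)=Z(\beta)^{-1}\,\tr_M\,o\big(\tau^{L[0]}v\big)q^{L(0)}.$$
As $\beta\to0$ it is approximately a trace on $A(V)$, in the following sense.

\begin{lem}\label{approx}
If $v\in N$, then $\varphi_\beta(v)\to0$ as $\beta\to0$.
\end{lem}

\pf We first show that for every $v\in V$ and $\varepsilon>0$,
\begin{equation}\label{moderate}
\varphi_\beta(v)=O(e^{\varepsilon/\beta}).
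\end{equation}
The operator $\tau^{L[0]}$ contributes only powers of $\beta$. So it suffices to bound $Z(\beta)^{-1}\tr_M\,o(v)q^{L(0)}$ for homogeneous $v$.

Write $\rho_n=\rho_n(v)$. Then $|\tr_{M_n}o(v)|\le\rho_n\dim M_n$. Choose $n_0\ge2$ such that $\log\rho_n\cdot\log(\rho_nd_n)\le\varepsilon n/3$ for $n\ge n_0$. The terms with $n<n_0$ are bounded. The remaining terms with $\log\rho_n\le\varepsilon/\beta$ contribute at most $e^{\varepsilon/\beta}Z(\beta)$ in total. For all other $n$,
$$\beta n>\frac{\varepsilon n}{\log\rho_n}\ge3\log(\rho_nd_n),$$
so the $n$th term is at most $(\rho_nd_n)^{-2}\le n^{-2}$. Since $Z(\beta)\ge1$, this proves (\ref{moderate}).

Now let $a,b$ be homogeneous for $L[0]$. By (\ref{z0}), $\varphi_\beta(a[0]b)=0$. The $L[0]$-weight of $a[-2]b$ exceeds that of $a[2r-2]b$ by $2r$. So (\ref{circsq}) and (\ref{z2}) give
$$\varphi_\beta(a\circ b)=\sum_{r\ge2}(2r-1)\big(c_r-\tau^{2r}E_{2r}(\tau)\big)\,\varphi_\beta(a[2r-2]b).$$
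This sum is finite. By (\ref{modular}), for $r\ge2$ we have $\tau^{2r}E_{2r}(\tau)=E_{2r}(2\pi i/\beta)=c_r+O(e^{-4\pi^2/\beta})$. The Lemma follows from (\ref{moderate}) with $\varepsilon=1$. \qed

Put $x^{(0)}=\vac$ and $x^{(j+1)}=h*x^{(j)}$, so that $[x^{(j)}]=[h]^j$.

\begin{lem}\label{gauss}
There is a function $\eta(\beta)$, tending to $0$ with $\beta$, such that as formal power series in $z$,
$$\sum_{j\ge0}\varphi_\beta(x^{(j)})\frac{z^j}{j!}=e^{\eta(\beta)z^2}\sum_{j\ge0}\mu_j(\beta)\frac{(iz)^j}{j!}.$$
\end{lem}

\pf By (\ref{currents}), $h$ has $L[0]$-weight $1$, and $[h[m],h[n]]=2km\delta_{m+n,0}$. So $y^{(j)}=h[-1]^j\vac$ has $L[0]$-weight $j$. It satisfies $h[1]y^{(j)}=2kj\,y^{(j-1)}$, and is annihilated by $h[0]$ and by $h[n]$ for $n\ge2$. By (\ref{starsq}), $h*y^{(j)}=y^{(j+1)}+\frac{kj}6y^{(j-1)}$. Equivalently,
\begin{equation}\label{hermite}
\sum_jx^{(j)}\frac{z^j}{j!}=e^{kz^2/12}\sum_jy^{(j)}\frac{z^j}{j!}.
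\end{equation}

The subspace of $M$ of charge $m$ is a module over the charge zero subalgebra of $V$, which contains $h$ and $\omega$. Let $T_m$ denote its trace function. By (\ref{z1}),
$$T_m(y^{(j+1)})=m\,T_m(y^{(j)})+2kjE_2(\tau)\,T_m(y^{(j-1)}).$$
Therefore $\sum_jT_m(y^{(j)})z^j/j!=e^{mz+kE_2(\tau)z^2}\,T_m(\vac)$.

Replace $z$ by $\tau z$, sum over $m$, divide by $Z(\beta)$, and note that $\tau m=iX$. Together with (\ref{hermite}) this gives the stated identity, with $\eta=k(\tau^2E_2(\tau)+\frac1{12})$. By (\ref{modular}), $\eta=k\beta/4\pi^2+O(e^{-4\pi^2/\beta})$. \qed

\noindent{\bf Proof of (d)$\Rightarrow$(a): }
Suppose that (d) holds although $V$ is not integrable. The $x^{(j)}$ span a finite-dimensional subspace of $V/N$. Otherwise there would be a trace taking the value $(j!)^2$ on infinitely many of the $x^{(j)}$, contrary to (d).

Choose a finite set $J$ of indices such that the $x^{(s)}$, $s\in J$, form a basis of this subspace. Extend the dual basis to traces $\psi_s$. Then $x^{(j)}-\sum_{s\in J}\psi_s(x^{(j)})x^{(s)}$ lies in $N$. By Lemma \ref{approx}, for each fixed $j$,
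\begin{equation}\label{rel}
\varphi_\beta(x^{(j)})=\sum_{s\in J}\psi_s(x^{(j)})\,\varphi_\beta(x^{(s)})+o(1)\qquad(\beta\to0).
\end{equation}
By (d) there are $R>\pi$ and $C$ such that $|\psi_s(x^{(j)})|\le Cj!/R^j$ for all $s$ and $j$.

We claim that each $\mu_j(\beta)$ stays bounded as $\beta\to0$. By Lemma \ref{gauss}, $\varphi_\beta(x^{(j)})$ is $i^j\mu_j$ plus a combination of the $\mu_l$, $l<j$, with coefficients tending to $0$. Let $j\ge2$ be even and larger than every element of $J$. Then (\ref{rel}) and H\"older's inequality give, for small $\beta$,
$$\mu_j\le C_j\Big(1+\sum_{l<j}|\mu_l|\Big)\le C_j'\big(1+\mu_j^{1-1/j}\big),$$
with constants independent of $\beta$. Thus $\mu_j$ is bounded, and so are all lower moments. This proves the claim.

It follows that $\varphi_\beta(x^{(j)})-i^j\mu_j(\beta)\to0$ for every $j$, and that the finitely many $\varphi_\beta(x^{(s)})$, $s\in J$, are bounded. Now Lemma \ref{tail} and (\ref{rel}) give
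$$\frac{(2j)!}{\pi^{2j}}\le\limsup_{\beta\to0}\big|\varphi_\beta(x^{(2j)})\big|\le C'\,\frac{(2j)!}{R^{2j}},$$
where $C'$ does not depend on $j$. Since $R>\pi$, this is false for large $j$. The proof of Theorem \ref{main} is complete. \qed

\section{Consequences of the Main Theorem}

We keep the notation of Theorem \ref{main}. The first consequence is immediate from (\ref{c2}) and Lemma \ref{std}.

\begin{coro}
Suppose that $A_t(V)$ is finite-dimensional for $0\le t\le\frac12$, as is the case if $V$ is $C_2$-cofinite. Then $k$ is a positive integer, $U\cong L(k,0)$, and every weak $V$-module is an integrable $\hat\g$-module.
\end{coro}

Next we show that the second part of the Theorem applies to all finitely strongly generated algebras of CFT-type. For related work on the trace functions of such algebras, see \cite[Section 5]{DGRZ} and the appendix of \cite{Liu}.

\begin{prop}\label{fsg}
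Let $V$ be of CFT-type and finitely strongly generated. Then $\log d_n=O(\sqrt n)$, and each $\rho_n(v)$ is bounded by a polynomial in $n$. In particular, $V$ is tame.
\end{prop}

\pf Let $S$ be a finite set of homogeneous strong generators of positive weight. The monomials in their creation operators, with factors in a fixed order, span $V$ \cite{Li}. So $\dim V_n$ is at most the coefficient of $q^n$ in $\prod_{j\ge1}(1-q^j)^{-|S|}$. This gives the first assertion.

For homogeneous $a$ write $a(m)=a_{m+\wt a-1}$, which lowers the weight by $m$. A \emph{word} is an expression
$$w=a^1(-m_1)\cdots a^s(-m_s)\vac,\qquad a^i\in S,\quad m_i\ge1,$$
and we set $|w|=\sum_i\wt a^i$. Each $V_n$ is spanned by the finitely many words of weight $n$.

Fix an integer $K\ge2$ and a real number $\lambda\ge1$. Define a norm on each $V_n$ by
$$\|x\|=\min\Big\{\sum_w|c_w|\lambda^{|w|}\ \Big|\ x=\sum_wc_ww\Big\}.$$
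The inequality
\begin{equation}\label{norm}
\|a(m)x\|\le\lambda^{\wt a}\|x\|\qquad(a\in S)
\end{equation}
holds by definition when $m<0$. Let $P(n)$ be the statement that it also holds for all $m\ge0$ and all homogeneous $x$ of weight at most $n$.

\medskip
\emph{Step 1.} For each homogeneous $v$ there is $r_v$, independent of $K$, $\lambda$ and $n$, with the following property. If $P(n)$ holds, $\wt x\le n\le K$ and $\wt x-p\le K$, then
\begin{equation}\label{comp}
\|v(p)x\|\le K^{r_v}\lambda^{\wt v}\|x\|.
\end{equation}

We use induction on $\wt v$, the case $v=\vac$ being trivial. Constants can be absorbed into powers of $K$. So we may take $v=a_{-l}b$ with $a\in S$, $l\ge1$ and $\wt b<\wt v$. With $s=\wt a-1$, the identity (\ref{jacobi}) reads
\begin{multline*}
v(p)=-\sum_{j\ge1}\binom{\wt a-1}{j}(a_{j-l}b)(p)\\
+\sum_{i\ge0}(-1)^i\binom{-l}{i}\Big(a(-l-i)\,b(p+l+i)-(-1)^l\,b(p-i)\,a(i)\Big).
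\end{multline*}
The vectors $a_{j-l}b$ in the first sum have smaller weight than $v$, so induction applies to them. In the second sum only terms with $i\le K$ act nontrivially on $x$, and their coefficients are bounded by a fixed power of $K$. The modes of $b$ act on vectors of weight at most $n$ and produce vectors of weight at most $K$, so induction applies to them too. The modes of $a$ are bounded by (\ref{norm}) and $P(n)$. As $\wt a+\wt b\le\wt v$, we obtain (\ref{comp}).

\medskip
\emph{Step 2.} There is $r$, independent of $K$, such that $P(K)$ holds for $\lambda=K^{r+1}$.

The statement $P(0)$ is true, because $a(m)\vac=0$ for $m\ge0$. Assume $P(n-1)$, where $1\le n\le K$. Let $w$ be a word of weight $n$, and let $0\le m\le n$. Moving $a(m)$ to the right expresses $a(m)w$ as a sum of at most $K$ terms
$$a^1(-m_1)\cdots a^{i-1}(-m_{i-1})\,[a(m),a^i(-m_i)]\,w',$$
where $w'$ is a word of weight less than $n$. Here
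$$[a(m),a^i(-m_i)]=\sum_{j\ge0}\binom{m+\wt a-1}{j}(a_ja^i)(m-m_i).$$
The vectors $a_ja^i$ belong to a fixed finite set, and have weight at most $\wt a+\wt a^i-1$. By Step 1, each of the terms above has norm at most $K^r\lambda^{\wt a+|w|-1}$, where $r$ depends only on $V$ and $S$. For $\lambda=K^{r+1}$ we get $\|a(m)w\|\le\lambda^{\wt a+|w|}$. This proves $P(n)$.

\medskip
By the two Steps, $o(v)$ has operator norm at most $K^{r_v+(r+1)\wt v}$ on $V_K$. This bounds its spectral radius. \qed

The converse is false. Let $L$ be a positive-definite even lattice of rank two, and $\Gamma\subseteq L$ a submonoid that is not finitely generated. The sum of the Fock spaces indexed by $\Gamma$ is a conformal subalgebra of $V_L$. It is tame, but it is not even finitely generated.

\begin{coro}\label{relaxed}
Suppose that $V$ is tame and not integrable. Then for all but countably many $\lambda\in\C$ there is an irreducible admissible $V$-module whose top level is infinite-dimensional and contains an eigenvector of $h_0$ with eigenvalue $\lambda$. Hence a tame $V$ is integrable in each of the following cases:
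\begin{enumerate}
\item[(i)] $V$ has only countably many inequivalent irreducible admissible modules;
\item[(ii)] every irreducible admissible $V$-module is ordinary;
\item[(iii)] $V$ is rational.
\end{enumerate}
\end{coro}

\pf Condition (d) fails, so $[h]$ is not algebraic in $A(V)$. We now use Amitsur's countability argument. Suppose that $[h]-\lambda$ has a left inverse $b_\lambda$ for uncountably many $\lambda$. As $A(V)$ has countable dimension, there is a nontrivial finite relation $\sum_\lambda c_\lambda b_\lambda=0$. Multiplying on the right by the product of the corresponding $[h]-\lambda$ gives a nonzero polynomial relation for $[h]$. This is a contradiction.

So for all but countably many $\lambda$, the element $[h]-\lambda$ lies in a maximal left ideal. The quotient is a simple $A(V)$-module containing an $[h]$-eigenvector of eigenvalue $\lambda$. It is the top level of an irreducible admissible module, on which all eigenvalues of $h_0$ lie in $\lambda+\Z$. If $\lambda\notin\Z$, this top level cannot be a finite-dimensional $sl_2$-module. Distinct classes modulo $\Z$ give inequivalent modules.

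This proves the first assertion, and with it (i) and (ii). A rational vertex operator algebra satisfies (i) by \cite{DLM2}. \qed

By Proposition \ref{fsg}, the Corollary applies to every finitely strongly generated $V$ of CFT-type containing $\g$ at a level that is not a positive integer. Such a $V$ always has a continuum of irreducible admissible modules.

\begin{rem}
The constant $\pi$ in (d) cannot be lowered. Take $\g=sl_2$ and $V=L(-\frac12,0)$, which is tame and not integrable. By \cite{AM,AvE}, $A(V)$ is the product of the quotients of the enveloping algebra by the annihilators of the simple modules of highest weights $\nu=0,1,-\frac12$. Each factor has a unique trace with $\varphi(1)=1$, because the enveloping algebra is the sum of its center and the span of its commutators. Polynomial interpolation from nonnegative integers $\nu$ gives
$$\varphi(e^{z[h]})=\frac{\sinh(\nu+1)z}{(\nu+1)\sinh z}.$$
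The three functions are $1$, $\cosh z$ and $1/\cosh(z/2)$. So every series in (d) converges for $|z|<\pi$.
\end{rem}

\begin{rem}
The proof that (b) implies (a) does not use the integrality of the conformal weights. The second part of the Theorem does need it. The $\beta\gamma$-system with generators of weight $\frac12$ contains $sl_2$ at level $-\frac12$, and the space $A_0$ defined by (\ref{circ}) is spanned by the vacuum.
\end{rem}

We end with the question that Theorem \ref{main} leaves open.

\medskip
\noindent{\bf Question} Does (c) imply (a) for every vertex operator algebra of CFT-type? In particular, is every rational one integrable?

\medskip
By Corollary \ref{relaxed}, a rational counterexample could not be tame. By Proposition \ref{fsg} it could not be finitely strongly generated. It would therefore also disprove the conjecture that rationality implies $C_2$-cofiniteness.

\begin{thebibliography}{DGRZ}

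\bibitem[ADS]{ADS} D. Adamovi\'c, X. Dai and K. Sun, Classification of quasi-lisse simple affine vertex algebras, arXiv:2611.12723.

\bibitem[AM]{AM} D. Adamovi\'c and A. Milas, Vertex operator algebras associated to modular invariant representations for $A_1^{(1)}$, \emph{Math. Res. Lett.} {\bf 2} (1995), 563--575.

\bibitem[AvE]{AvE} T. Arakawa and J. van Ekeren, Rationality and fusion rules of exceptional W-algebras, \emph{J. Eur. Math. Soc.} {\bf 25} (2023), 2763--2813.

\bibitem[DGRZ]{DGRZ} C. Dong, X. Gao, L. Ren and Y. Zhu, Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras, arXiv:2612.50767.

\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, \emph{Adv. Math.} {\bf 132} (1997), 148--166.

\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Twisted representations of vertex operator algebras, \emph{Math. Ann.} {\bf 310} (1998), 571--600.

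\bibitem[DLM3]{DLM3} C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in orbifold theory and generalized Moonshine, \emph{Comm. Math. Phys.} {\bf 214} (2000), 1--56.

\bibitem[DLM4]{DLM4} C. Dong, H. Li and G. Mason, Vertex operator algebras associated to admissible representations of $\widehat{sl}_2$, \emph{Comm. Math. Phys.} {\bf 184} (1997), 65--93.

\bibitem[DM]{DM} C. Dong and G. Mason, Integrability of $C_2$-cofinite vertex operator algebras, \emph{Int. Math. Res. Not.} (2006), Art. ID 80468; arXiv:math/0601569.

\bibitem[GN]{GN} M. Gaberdiel and A. Neitzke, Rationality, quasirationality and finite W-algebras, \emph{Comm. Math. Phys.} {\bf 238} (2003), 305--331.

\bibitem[K]{K} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[LM]{LM} R. Laber and G. Mason, $\C$-graded vertex algebras and conformal flow, \emph{J. Math. Phys.} {\bf 55} (2014), 011705.

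\bibitem[Li]{Li} H. Li, Abelianizing vertex algebras, \emph{Comm. Math. Phys.} {\bf 259} (2005), 391--411.

\bibitem[Liu]{Liu} J. Liu, Rational vertex operator algebras with $C_1$-cofinite modules, arXiv:2612.33254.

\bibitem[Y]{Y} G. Yamskulna, Affine and lattice structures in regular $\mathbb N$-graded vertex operator algebras with Gorenstein $V_0$, arXiv:2609.22780.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}

\end{document}
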